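\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Ys}{\mathcal{Y}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
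\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Jo}{Jo}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spann}{span}

\title{The Dimension and the Singularities of the Jordan locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jordan locus $\Jo(m,\S^n)$ parametrizes the $m$-dimensional spaces of symmetric $n\times n$ matrices whose inverses again fill out a linear space. We determine its dimension and its unique largest component for all $m\geq4$ and $n\geq500\sqrt m$.

For $m\geq5$, we show that the deformation space of every coherent sheaf on $\PP^{m-2}$ occurs on a Jordan locus, up to smooth factors. It follows that the number of components is not polynomially bounded in $n$ and that some components are not unirational. For each fixed $m\geq6$, the Jordan loci satisfy Murphy's law.
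\end{abstract}
\maketitle

\section{Introduction}

We write $\S^n$ for the vector space of complex symmetric matrices of size $n$. A subspace $\Ls\subseteq\S^n$ is {\em regular} if it has invertible elements. The closure of the set of their inverses is its {\em reciprocal variety} $\Ls^{-1}$. This paper continues the study, begun in \cite{BES,BE}, of the spaces whose reciprocal variety is linear. They have the following description, which goes back to Jensen \cite{Jen}.

\begin{thm}[{\cite[Theorem 1.1]{BES}}]
Let $U$ be an invertible element of a subspace $\Ls\subseteq\S^n$. The variety $\Ls^{-1}$ is linear if and only if $\Ls$ is closed under the product
\[
X\bullet_UY:=\tfrac12(XU^{-1}Y+YU^{-1}X).
\]
\end{thm}

Such an $\Ls$ is a {\em Jordan space}. In dimensions $2$, $3$ and $4$ one speaks of Jordan {\em pencils}, {\em nets} and {\em webs}. The Jordan spaces of dimension $m$ are the points of the {\em Jordan locus} $\Jo(m,\S^n)\subseteq\Gr(m,\S^n)$, on which $\GL_n$ acts by congruence.

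Bik, Eisenmann and Sturmfels \cite{BES} found the components of this locus for $m=2$ and in a few small cases. Bik and Eisenmann \cite{BE} classified the orbits of nets for $n\leq7$ and of webs for $n\leq5$, and studied their degenerations. Both papers work through the list of abstract Jordan algebras of dimension $m$, which is available only for small $m$. We treat arbitrary $m$ and ask how large the Jordan locus is, what its typical point looks like, and how complicated the rest of it can be.

\subsection{Results}

\subsubsection*{Dimension}
Put $k=\lfloor n/2\rfloor$. For $m\geq4$ and $n\geq\min(4m^{3/2},500\sqrt m)$, we prove that
\[
\dim\Jo(m,\S^n)=\binom{n+1}{2}+\left\lfloor\frac{n^2}{4}\right\rfloor+(m-2)\binom{k+1}{2}-m^2+m-1.
\]
Exactly one component has this dimension. Its general point is spanned by an invertible matrix and an arbitrary $(m-1)$-dimensional space of $k\times k$ blocks. See Theorem~\ref{thm:dim}.

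\subsubsection*{Universality}
For $m\geq5$ and any coherent sheaf $\Fs$ on $\PP^{m-2}$, we construct a Jordan space of dimension $m$ that remembers $\Fs$ and has the same deformations as $\Fs$, up to smooth factors. See Theorem~\ref{thm:univ}.

\subsubsection*{Components and singularities}
For $m\geq5$, the Jordan loci have superpolynomially many components, and some of these dominate the moduli space of curves of any given genus. For each $m\geq6$, every singularity of finite type over $\mathbb Z$ occurs. See Corollary~\ref{cor:main}. Thus the lists of \cite{BE} stop at the last value of $m$ before the Jordan loci contain the local geometry of all Hilbert schemes of space curves.

\subsection{Applications and related work}
In statistics \cite{Jen} and in semidefinite programming \cite{PP}, one meets the real Jordan spaces that contain a positive definite matrix. By Jensen's classification these lie in finitely many orbits, each of dimension less than $n^2$. Theorem~\ref{thm:dim} therefore shows that, in its range, a general point of the largest component is not a limit of such spaces.

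The closest relatives of Theorem~\ref{thm:dim} concern tuples of commuting matrices. Levy, Ngo and \v Sivic \cite{LNS} showed that the largest components for long tuples come from maximal commutative nil subalgebras, and Pattanayak \cite{Pat} studies symmetric pairs. In our problem the multiplication table is not fixed, and $m$ may grow like $n^2$. Counting algebras through well-chosen generators is an idea from the enumeration of $p$-groups \cite{Sims}.

Theorem~\ref{thm:univ} uses the dictionary between sheaves, linear complexes and anticommuting matrices of \cite{Bei,BGG}. The idea of enlarging an object by a {\em frame} that removes unwanted deformations is due to Jelisiejew \cite{Jel}, who used it for Hilbert schemes of points. Murphy's law in the sense used here is due to Vakil \cite{Vak}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the scheme structure and notation. Sections~\ref{sec:largest} and~\ref{sec:sheaves} state the results. Section~\ref{sec:bounds} bounds the dimensions of families of Jordan spaces, and Section~\ref{sec:frames} constructs framed Jordan spaces. The main results are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:app} turns vector bundles into the matrices needed in Section~\ref{sec:frames}.

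\section{The restricted Jordan locus}\label{sec:prelim}

In this section we reduce to spaces that contain the identity matrix $\one$. We abbreviate $\bullet_\one$ to $\bullet$.

\begin{de}
We give $\Jo(m,\S^n)$ the scheme structure cut out, in the open set of regular subspaces, by the conditions $X\adj(U)Y+Y\adj(U)X\in\Ls$ for $U,X,Y\in\Ls$. The {\em restricted Jordan locus} $\Jo_\one(m,\S^n)$ is the scheme of subspaces that contain $\one$ and are closed under $\bullet$.
\end{de}

A smooth morphism stays smooth when source and target are reduced. So our results also apply to the underlying varieties.

\begin{lm}\label{lm:restricted}
The congruence map $\GL_n\times\Jo_\one(m,\S^n)\to\Jo(m,\S^n)$ is smooth and surjective, of relative dimension $\binom n2+m$. Congruent points of $\Jo_\one(m,\S^n)$ are orthogonally congruent.
\end{lm}
\begin{proof}
Let $\Gr_\one$ be the Grassmannian of subspaces containing $\one$. The map $(g,\Ls)\mapsto(g\Ls g^\top,gg^\top)$ makes $\GL_n\times\Gr_\one$ an $\Ort(n)$-torsor over the variety of regular subspaces with a chosen invertible element. Forgetting this element is smooth of relative dimension $m$. Over any $\CC$-algebra, a $\bullet$-subalgebra containing $\one$ and $U$ contains $\adj(U)$, which is a polynomial in $U$. It is also closed under $XZY+YZX$. So the preimage of $\Jo(m,\S^n)$ is $\GL_n\times\Jo_\one(m,\S^n)$.

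Suppose that $\one\in\Ls$ and $gUg^\top=\one$ with $U\in\Ls$. Write $U=V^2$ with $V$ a polynomial in $U$. Then $V\Ls V=\Ls$ and $gV$ is orthogonal.
\end{proof}

The {\em rank} of $\Ls\in\Jo_\one(m,\S^n)$ is the largest degree of the minimal polynomial of an element of $\Ls$. Throughout the paper we put
\[
r=m-1,\qquad k=\lfloor n/2\rfloor,\qquad N=\binom{k+1}2,\qquad\nu=\lfloor n^2/4\rfloor,\qquad f(m,n)=\nu+(r-1)N-r^2.
\]
Note that $\nu\geq(n^2-1)/4$ and $N\geq(n^2-1)/8$.

\section{The largest component of the Jordan locus}\label{sec:largest}

Let $\mathbf J_n$ be the $n\times n$ anti-diagonal permutation matrix.

\begin{de}
A Jordan space is {\em standard} if it is congruent to $\CC\mathbf J_n+\Diag(\Ps,\mathbf 0_{n-k})$ for some subspace $\Ps\subseteq\S^k$.
\end{de}

The standard spaces containing $\one$ are the spaces $\CC\one\oplus\Ps$ with $\Ps\subseteq\Sym^2K$, where $K\subseteq\CC^n$ is a maximal isotropic subspace. The choice of $K$ has $\nu-N$ parameters, and a general $\Ps$ determines $K$. So for $1\leq r\leq N$ these spaces form a family of dimension $\nu-N+r(N-r)=f(m,n)$.

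\begin{thm}\label{thm:dim}
Let $m\geq4$ and $n\geq\min(4m^{3/2},500\sqrt m)$. Then
\[
\dim\Jo(m,\S^n)=f(m,n)+\binom{n+1}2-m.
\]
The closure of the set of standard spaces is the only irreducible component of this dimension.
\end{thm}

The order of magnitude $\sqrt m$ cannot be improved, because there are no standard spaces when $m>N+1$.

\begin{ex}
For even $n\geq32$, the locus of Jordan webs has dimension $n^2+n-13$. A general point of its largest component is given by a general net of quadrics in $\PP^{k-1}$. For $n=4,5$, the standard webs are the orbits $F_4,F_5$ of \cite{BE}. In those sizes they are the orbits of smallest dimension.
\end{ex}

\section{Jordan spaces and sheaves on projective space}\label{sec:sheaves}

Let $\Coh(\PP^{m-2})$ be the stack of coherent sheaves on $\PP^{m-2}$. A smooth morphism from a scheme $T$ to this stack is a flat family of sheaves $\Fs_t$ that is versal at every point.

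\begin{thm}\label{thm:univ}
Let $m\geq5$ and let $\Fs$ be a coherent sheaf on $\PP^{m-2}$. For every sufficiently large even $n$, there are a scheme $T$ of finite type, a point $t_0\in T$ and smooth morphisms
\[
T\to\Jo(m,\S^n),\quad t\mapsto\Ls_t,\qquad\text{and}\qquad T\to\Coh(\PP^{m-2}),\quad t\mapsto\Fs_t,
\]
with $\Fs_{t_0}\cong\Fs$. If $\Ls_t$ and $\Ls_{t'}$ are congruent, then $\Fs_t\cong g^*\Fs_{t'}$ for an automorphism $g$ of $\PP^{m-2}$.
\end{thm}

Two pointed schemes are {\em smoothly equivalent} if they are joined by a chain of smooth pointed morphisms.

\begin{cor}\label{cor:main}
Fix $m\geq5$.
\begin{enumerate}
\item[(a)] There is a $\delta>0$ such that $\Jo(m,\S^n)$ has at least $\exp(n^\delta)$ irreducible components for all large even $n$.
\item[(b)] For $g\geq2$ and all large even $n$, some component of $\Jo(m,\S^n)$ has a dominant rational map to the moduli space $M_g$ of curves. For $g\geq24$ this component is not unirational.
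\item[(c)] Assume that $m\geq6$. Let $Y$ be a scheme of finite type over $\mathbb Z$ and let $y\in Y(\CC)$. Then $(Y_\CC,y)$ is smoothly equivalent to a point of $\Jo(m,\S^n)$ for some $n$.
\end{enumerate}
\end{cor}

We do not prove (c) for $m=5$, and our construction does not apply to $m=4$.

\begin{que}
Is the number of components of $\Jo(4,\S^n)$ bounded by a polynomial in $n$? Are they all unirational?
\end{que}

\section{Bounds on families of Jordan spaces}\label{sec:bounds}

Here we show that the non-standard spaces form small families. We repeatedly use the following fact. Give the variables positive weights. Then the zero set of a system of polynomials has dimension at most that of the zero set of their leading forms.

\subsection{The square-zero bound}
The isotropic $s$-planes in $\CC^b$ form a variety of dimension $s(b-2s)+\binom s2$. Hence the $X\in\S^n$ of rank $a$ with $X^2=0$ form a variety of dimension $a(n-a)\leq\nu$. For such an $X$, put
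\[
\Ys(X):=\{Y\in\S^n\mid Y^2=X\bullet Y=0,\ Y(\ker X)\subseteq\im X\}.
\]

\begin{lm}\label{lm:fibre}
We have $\dim\Ys(X)\leq N$. If $\rk X=k$, then $\Sym^2(\im X)$ is the only component of dimension $N$.
\end{lm}
\begin{proof}
Put $a=\rk X$ and $b=n-2a=2h+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $k=a+h$. View symmetric matrices as self-adjoint operators. In a suitable basis, the bilinear form, the operator $X$ and the self-adjoint operators that anticommute with $X$ are
\begin{equation}\label{eq:blocks}
\begin{pmatrix}0&0&\one_a\\0&\one_b&0\\\one_a&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&\one_a\\0&0&0\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}A&B&C\\0&D&B^\top\\0&0&-A\end{pmatrix},
\end{equation}
with $A$ skew and $C,D$ symmetric. The last operator lies in $\Ys(X)$ exactly when
\[
D=0,\qquad A^2=0,\qquad AB=0,\qquad AC-CA+BB^\top=0.
\]
Fix $p=\rk A$ and put $q=a-2p$. Then $A$ varies in a set of dimension at most $p(a-p-1)$. The map $[A,-]$ has rank $2p(a-p)$ on all matrices, and it preserves the symmetric and the skew ones. On skew matrices its rank is the dimension of the $\Ort(a)$-orbit of $A$. So on symmetric matrices its rank is at least $p(a-p+1)$. Thus $A$ and $C$ together contribute at most $\binom{a+1}2-2p$ parameters.

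The map $B^\top$ vanishes on $\im A$. By the last equation, it sends $\ker A$ onto an isotropic subspace of $\CC^b$, of some dimension $s\leq\min(q,h)$. Since $\dim(\ker A/\im A)=q$, the matrix $B$ contributes at most $s(b-2s)+\binom s2+sq+pb$ parameters. Subtracting both contributions from $N=\binom{a+1}2+ah+\binom{h+1}2$ leaves
\[
(2-\varepsilon)p+(1-\varepsilon)s+(h-s)(q-s)+\binom{h-s+1}2\geq0.
\]
If $a=k$, then $h=s=0$. Equality then forces $p=0$, and so $A=0$ and $B=0$.
\end{proof}

Let $\Ns_j$ be the variety of tuples $(Y_1,\ldots,Y_j)$ in $\S^n$ with $Y_i\bullet Y_{i'}=0$ for all $i,i'$.

\begin{lm}\label{lm:generic}
A general point of an irreducible $\GL_j$-stable subvariety of $\Ns_j$ satisfies $Y_2,\ldots,Y_j\in\Ys(Y_1)$.
\end{lm}
\begin{proof}
At a general point, $Y_1$ has maximal rank in the span of the tuple. As in \cite{Fla}, the terms linear in $t$ of the minors of $Y_1+tY_i$ of size $\rk Y_1+1$ give $Y_i(\ker Y_1)\subseteq\im Y_1$.
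\end{proof}

Since $\GL_j$ is connected, it stabilizes every component of a $\GL_j$-stable variety.

\subsection{The bound in rank two}

\begin{prop}\label{prop:rank2}
Let $m,n$ be as in Theorem~\ref{thm:dim}. The non-standard points of $\Jo_\one(m,\S^n)$ of rank $2$ form a set of dimension less than $f(m,n)$.
\end{prop}
\begin{proof}
If $\Ls$ has rank $2$, then $X^2\equiv2\ell(X)X$ modulo $\CC\one$ for a linear form $\ell$. Replacing $X$ by $X-\ell(X)\one$ gives a decomposition $\Ls=\CC\one\oplus\Ps$ in which $X^2=q(X)\one$ for a quadratic form $q$ on $\Ps$. Let $\rho$ be the rank of $q$.

Suppose that $\rho=0$. The bases of $\Ps$ form an $r^2$-dimensional subset of $\Ns_r$. By Lemmas~\ref{lm:fibre} and~\ref{lm:generic}, each component of $\Ns_r$ has dimension at most $\nu+(r-1)N$. In case of equality, its general tuple has $\rk Y_1=k$ and lies in $\Sym^2(\im Y_1)$. So the non-standard spaces form a set of dimension less than $f(m,n)$.

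Suppose that $\rho\geq1$. Consider the bases of $\Ps$ in which $q$ is the sum of the squares of the first $\rho$ coordinates. They form a variety of dimension at least $r(r-\rho)$. The first basis vector is an involution. If its eigenspaces have dimensions $n_1,n_2$, then it has $n_1n_2\leq\nu$ parameters. Every other basis vector is given by an $n_1\times n_2$ block $Z$ such that $ZZ^\top$ and $Z^\top Z$ are both the identity or both zero. In the first case $Z$ has $\binom k2$ parameters. In the second case its row and column spaces are isotropic, so a block of rank $s$ has $s(n-2s-1)\leq k^2/2$ parameters. Both numbers are at most $N-k/2$. So these $\Ls$ form a set of dimension at most
\[
f(m,n)-(r-1)k/2+r\rho.
\]
As $r\geq3$, it remains to check that $k>3\rho$. If $n\geq4m^{3/2}$, then $k\geq4m>3\rho$. Otherwise $n\geq1000$. A Clifford algebra of rank $\rho$ acts on $\CC^n$, so $\rho\leq2\log_2n+1<k/3$.
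\end{proof}

\subsection{The bounds in higher rank}

\begin{prop}\label{prop:rank3}
For $m\geq4$ and all $n$, the points of $\Jo_\one(m,\S^n)$ of rank at least $3$ form a set of dimension at most
\[
\frac7{15}n^2+\frac n4+(m-4)N+m\binom{m-1}2-m(m-2).
\]
\end{prop}
\begin{proof}
Such a space has a basis $\one,X,X^2,Y_1,\ldots,Y_{m-3}$, and there are $m(m-2)$ parameters in the choice of $(X,Y_1,\ldots,Y_{m-3})$. Express the $\binom{m-1}2$ products $X^3$, $X\bullet Y_i$ and $Y_i\bullet Y_j$ in this basis, and fix the resulting $m\binom{m-1}2$ coefficients. Give $X$ weight $2$ and each $Y_i$ weight $3$. The leading forms of the relations are then
\[
X^3=0,\qquad X\bullet Y_i=0,\qquad Y_i\bullet Y_j=0.
\]
We bound a component of this zero set. By Lemmas~\ref{lm:fibre} and~\ref{lm:generic}, the matrices $Y_2,\ldots,Y_{m-3}$ contribute at most $(m-4)N$. Put $a=\rk Y_1$ and $b=n-2a$. Then $X$ has the last form in \eqref{eq:blocks}, with $A^3=0$ and $D^3=0$.

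A similarity class of $a\times a$ matrices with cube zero has dimension at most $2a^2/3$. Its symmetric or skew members form orthogonal orbits of at most half this dimension, and these are finite in number; see \cite[Proposition~5]{KR} and \cite[Corollary 6.1.4]{CM}. So the pair $(Y_1,X)$ contributes at most
\[
a(n-a)+ab+\binom{a+1}2+\frac{a^2+b^2}3=\frac{n^2}2-\frac{a^2+b^2}6+\frac a2\leq\frac7{15}n^2+\frac n4,
\]
because $a^2+b^2\geq n^2/5$.
\end{proof}

This bound is too weak when $m$ is of order $n^2$. In that range we apply it to a small subalgebra only.

\begin{prop}\label{prop:wide}
For $m\geq4$ and $n\geq500\sqrt m$, the points of $\Jo_\one(m,\S^n)$ of rank at least $3$ form a set of dimension less than $f(m,n)$.
\end{prop}
\begin{proof}
Let $Z$ be an irreducible component of this set. It is defined over $K=\overline{\mathbb Q}$. Choose $\Ls\in Z$ generic over $K$, and choose $X_1,X_2,\ldots\in\Ls$ independent and generic over $K(\Ls)$. Transforming $(X_1,\ldots,X_j)$ by an element of $\GL_j(K)$ gives another such choice. Let $t_j$ be the transcendence degree of $K(X_1,\ldots,X_j)$ over $K(X_1,\ldots,X_{j-1})$. By symmetry, $t_1\geq t_2\geq\cdots$.

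Let $s$ be maximal such that the $\binom{s+2}2$ matrices $\one$, $X_i$ and $X_i\bullet X_j$ with $i\leq j\leq s$ are linearly independent. Then $s\geq1$. Let $\mathcal A$ be the subalgebra generated by $\one,X_1,\ldots,X_{s+1}$, and put $a=\dim\mathcal A$. Each further $X_j$ enlarges the generated subalgebra until it equals $\Ls$. Therefore $a\geq\max(4,\binom{s+2}2)$, which gives $s+1\leq a-2$ and $s+1\leq\sqrt{2a}$. For the same reason, $\Ls$ is generated by $\one$ and the first $e=s+1+m-a$ of the $X_j$.

We claim that
\begin{equation}\label{eq:tail}
t_{s+2}\leq N+6a.
\end{equation}
Put $\Lambda=\spann(\one,X_1,\ldots,X_s)$. The matrices $\one,X_1,\ldots,X_{s+1}$ are independent, since $s+2\leq m$. By the maximality of $s$, some nonzero quadratic form in $X_1,\ldots,X_{s+1}$ lies in their span. After a change by $\GL_{s+1}(K)$, this form involves $X_{s+1}^2$. By genericity, each of $X_{s+1}$, $X_{s+2}$ and $X_{s+1}+X_{s+2}$ therefore satisfies an equation
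\begin{equation}\label{eq:quadratic}
X^2=U\bullet X+V\qquad\text{with }U\in\Lambda,\ V\in\spann(\Lambda\bullet\Lambda).
\end{equation}
Let $C\subseteq(\S^n)^2$ be the variety with generic point $(X_{s+1},X_{s+2})$ over the algebraic closure of $K(X_1,\ldots,X_s)$. It is $\GL_2$-stable and has dimension $t_{s+1}+t_{s+2}$. Its first projection has dimension $t_{s+1}$. The three equations \eqref{eq:quadratic} depend on at most $6a$ parameters. So for some value of the parameters, they cut out a subset of $C$ of codimension at most $6a$. As $C$ is a cone, passing to leading forms shows that $C\cap\Ns_2$ has dimension at least $\dim C-6a$. By Lemmas~\ref{lm:fibre} and~\ref{lm:generic}, it has dimension at most $t_{s+1}+N$. This proves \eqref{eq:tail}.

Put $\tau=t_1+\cdots+t_{s+1}$. Since $X_1,\ldots,X_e$ determine $\Ls$, we get
\[
\dim Z=t_1+\cdots+t_e-em\leq\tau+(m-a)(N+6a)-(m-a)m\leq\tau+(m-a)N+7am-m^2.
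\]
So it is enough to show that
\begin{equation}\label{eq:goal}
\tau+7am<\nu+(a-2)N.
\end{equation}
Recall that $n\geq1000$ and $m\leq n^2/250000$. If $a\geq40$, then
\[
\tau+7am\leq\sqrt{2a}\binom{n+1}2+7am<0.113\,an^2<\frac{a(n^2-1)}8\leq\nu+(a-2)N.
\]
If $a\leq39$, we apply Proposition~\ref{prop:rank3} to $\mathcal A$. The choice of $X_1,\ldots,X_{s+1}$ in $\mathcal A$ has at most $a(a-2)$ parameters, and $a\binom{a-1}2\leq27417$. Hence
\[
\tau+7am\leq\frac7{15}n^2+\frac n4+27417+273m+(a-4)N<\frac{n^2-1}2+(a-4)N.
\]
This gives \eqref{eq:goal}, as $\nu+2N\geq(n^2-1)/2$.
\end{proof}

\section{Framed Jordan spaces}\label{sec:frames}

We now construct open subsets of the Jordan locus that are governed by simple matrix equations. From here on we assume that $r\geq4$. Let $v=(v_1,\ldots,v_r)$ be coordinates on $\PP=\PP^{r-1}$, and let $S_d$ be the space of forms of degree $d$. A {\em linear matrix} has entries in $S_1$. Adjoints are denoted by $\top$.

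Let $\Ts$ be the scheme of self-adjoint linear matrices $X=\sum v_iX_i$ such that $\one,X_1,\ldots,X_r$ is a basis of a Jordan space. For such an $X$, there are unique $q\in S_2$ and $\mu\in S_2^r$ with
\[
X^2=q\one+X(\mu),\qquad\text{where }X(\mu):=\textstyle\sum\mu_iX_i.
\]
The map $\Ts\to\Jo_\one(m,\S^n)$ is smooth. We verify smoothness of other maps by the lifting criterion for small extensions $R\to\bar R=R/(\epsilon)$ of local Artinian $\CC$-algebras, where $\epsilon$ is killed by the maximal ideal.

\subsection{The construction}
Let $A$ be a vector space with basis $a_1,\ldots,a_p$, where $p\geq1$. Let $W$ be a vector space with a nondegenerate symmetric form.

\begin{de}
Let $\Sigma$ be the scheme of pairs of linear matrices $\alpha\colon A\to W$ and $D=D^\top\colon W\to W$ with
\[
\alpha^\top\alpha=0,\qquad D\alpha=0,\qquad D^2=0.
\]
We call $\alpha$ {\em Lagrangian} if the image of $A\otimes\Os(-1)\to W\otimes\Os$ is a subbundle $\Es$ such that $\Es^\perp=\Es$, $H^0(\Es)=H^1(\Es)=0$, and $A\to H^0(\Es(1))$ is bijective.
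\end{de}

Being Lagrangian is an open condition on $\Sigma$. When it holds, the map $\alpha^\top\colon W\otimes\Os\to A^*\otimes\Os(1)$ has kernel $\Es$, and its cokernel $\Gs$ is a vector bundle.

Fix a Lagrangian $\alpha_0$ and an integer $h\geq r^3p^2$. Let $B=A\oplus\CC^h$, with basis $a_1,\ldots,a_p,e_1,\ldots,e_h$, and extend each $\alpha$ by zero on $\CC^h$. Put $n=2(p+h)+\dim W$. We identify $\CC^n$ with $B^*\oplus W\oplus B$, where $B^*$ and $B$ are isotropic, dual to each other and orthogonal to $W$. Let $\Gamma$ be the space of symmetric linear matrices $\gamma\colon B\to B^*$, and put
\[
X(\alpha,D,\gamma):=\begin{pmatrix}0&\alpha^\top&\gamma\\0&D&\alpha\\0&0&0\end{pmatrix}.
\]
The square of this matrix always kills $e_1,\ldots,e_h$. It vanishes exactly when $(\alpha,D)\in\Sigma$.

Choose a map $\pi\colon\{1,\ldots,h\}\to\{1,\ldots,p\}$ whose fibres have at least $r^3p$ elements, and choose general linear forms $\ell_i,\lambda_i$ for $i\leq h$. The {\em frame} is the matrix $\gamma_0\in\Gamma$ whose $A\times A$ block is zero and which satisfies
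\[
\gamma_0e_i=\ell_ie_i^*+\lambda_ia^*_{\pi(i)}.
\]
Put $X_0=X(\alpha_0,0,\gamma_0)$, and let $\Es,\Gs$ be the bundles of $\alpha_0$. General forms have the following properties.
\begin{itemize}
\item[(G1)] Any four of the forms $\ell_i,\lambda_i$ are linearly independent.
\item[(G2)] If $\mu\in S_2^r$ and $\ell_i$ divides $\ell_i(\mu)$ for all $i$, then $\mu\in S_1\cdot v$.
\item[(G3)] Fix $b\leq p$. If a section of $\Gs$ comes from $A^*\otimes S_1$ and vanishes on the hyperplanes $\ell_i=0$ for all $i\in\pi^{-1}(b)$, then it is zero.
\end{itemize}
Indeed, the conclusions of (G2) and (G3) hold if the condition is imposed for all linear forms. Each general form imposes a new linear condition until this point is reached. The spaces involved have dimensions at most $r^3$ and $rp$.

\subsection{Deformations of a framed space}

\begin{lm}\label{lm:frame}
Let $Y$ be a self-adjoint linear matrix. Suppose that for some $q\in S_2$ and $\mu\in S_2^r$ we have
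\begin{equation}\label{eq:cocycle}
(X_0Y+YX_0)e_i=(q\one+X_0(\mu))e_i\qquad\text{for all }i.
\end{equation}
Then $Y=[\xi,X_0]+\ell\one+X(\alpha',D',\gamma')$, where $\xi$ is constant and skew-adjoint, $\ell\in S_1$, and $\alpha',D',\gamma'$ are linear matrices.
\end{lm}
\begin{proof}
The matrices $[\xi,X_0]$ and $\ell\one$ satisfy \eqref{eq:cocycle} with $(q,\mu)$ equal to $(0,0)$ and $(0,2\ell v)$. So we may subtract them from $Y$. Write
\[
Y=\begin{pmatrix}P^\top&\beta^\top&*\\Q&*&\beta\\Z&Q^\top&P\end{pmatrix}.
\]
We must achieve $Z=0$, $Q=0$, $P=0$ and $\beta e_i=0$ for all $i$. The components of \eqref{eq:cocycle} are
\begin{align}
Z\gamma_0e_i&=qe_i,\label{eq:a}\\
Q\gamma_0e_i+\alpha_0Pe_i&=0,\label{eq:b}\\
(P^\top\gamma_0+\gamma_0P)e_i+\alpha_0^\top\beta e_i&=\gamma_0(\mu)e_i.\label{eq:c}
\end{align}

(1) Equation \eqref{eq:a} reads $\lambda_iZa^*_{\pi(i)}+\ell_iZe_i^*=qe_i$. So each coordinate of $Za_b^*$ is divisible by $\ell_i$ for all but at most one $i\in\pi^{-1}(b)$. Hence $Za_b^*=0$. Then $q$ is divisible by every $\ell_i$, so $q=0$ and $Z=0$.

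(2) Write $Pe_i=\sum_bp_{bi}a_b+\sum_jP_{ji}e_j$. Pairing \eqref{eq:c} with $e_j$ gives
\begin{equation}\label{eq:ij}
\lambda_ip_{\pi(i)j}+\lambda_jp_{\pi(j)i}+\ell_iP_{ij}+\ell_jP_{ji}=\delta_{ij}\ell_i(\mu).
\end{equation}
For $i\neq j$, reduce modulo $\ell_i,\ell_j,\lambda_i$. By (G1) we get $p_{\pi(j)i}\in\spann(\lambda_i,\ell_i,\ell_j)$. Using two indices $j\neq i$ in $\pi^{-1}(b)$, we find that
\[
p_{bi}=c_{bi}\lambda_i+z_{bi}\ell_i\qquad\text{with }c_{bi},z_{bi}\in\CC.
\]
Reducing \eqref{eq:ij} modulo $\ell_i,\ell_j$ now gives $c_{\pi(i)j}+c_{\pi(j)i}=0$ for $i\neq j$. Each fibre of $\pi$ has at least three elements, so $c_{bi}=\zeta_{b\pi(i)}$ for a skew matrix $(\zeta_{bb'})$. Extend it to a skew map $\zeta\colon B^*\to B$ with $\zeta e_i^*=\sum_bz_{bi}a_b$.

Let $\xi$ have $\zeta$ as its only nonzero block. Subtracting $[\xi,X_0]$ replaces $P$ by $P-\zeta\gamma_0$ and keeps $Z=0$. After this, all $p_{bi}$ vanish. For $i\neq j$, equation \eqref{eq:ij} then gives $P_{ji}=\zeta'_{ji}\ell_i$ with $\zeta'$ skew, and we remove these entries in the same way. Finally $2\ell_iP_{ii}=\ell_i(\mu)$. By (G2) we have $\mu=2\ell v$ and $P_{ii}=\ell$ for some $\ell\in S_1$. After subtracting $\ell\one$, we have $\mu=0$ and $Pe_i=0$ for all $i$.

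(3) Now \eqref{eq:b} reads $Q\gamma_0e_i=0$. As in (1), this gives $Q=0$.

(4) The matrix $P^\top$ takes values in $A^*\otimes S_1$, and \eqref{eq:c} reads
\[
\lambda_iP^\top a^*_{\pi(i)}+\ell_iP^\top e_i^*=-\alpha_0^\top\beta e_i.
\]
The right-hand side vanishes in $\Gs(1)$. By (G3), each $P^\top a_b^*$ vanishes in $\Gs$, and then so does each $P^\top e_i^*$. So the columns of $P^\top$ are sections of $(W\otimes\Os)/\Es$. Since $H^1(\Es)=0$, we have $P^\top=\alpha_0^\top\eta$ for a constant map $\eta\colon B^*\to W$. Let $\xi$ have the blocks $\eta$ and $-\eta^\top$. Adding $[\xi,X_0]$ replaces $P$ by $P-\eta^\top\alpha_0=0$, and leaves $Z$ and $Q$ unchanged.

(5) Now $\alpha_0^\top\beta e_i=0$, so $\beta e_i\in H^0(\Es(1))$. Hence $\beta e_i=\alpha_0\theta e_i$ for a constant map $\theta\colon B\to B$. Adding $[\xi,X_0]$ with $\xi=\Diag(-\theta^\top,0,\theta)$ replaces $\beta$ by $\beta-\alpha_0\theta$, and leaves $Z,Q,P$ unchanged.
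\end{proof}

\begin{prop}\label{prop:frame}
The map
\[
\Ort(n)\times\Sigma\times\Gamma\times S_1\dashrightarrow\Ts,\qquad(g,\alpha,D,\gamma,\ell)\mapsto gX(\alpha,D,\gamma)g^{-1}+\ell\one,
\]
is defined and smooth near $(\one,\alpha_0,0,\gamma_0,0)$.
\end{prop}
\begin{proof}
The $\ell_i$ span $S_1$. So $\one$ and the coefficients of $X_0$ are independent, and the map is defined near the given point.

Let $\tilde X\in\Ts(R)$ deform $X_0$, and suppose that its reduction to $\bar R$ is given as the image of a point of the source. After lifting $g$ and $\ell$, we may assume that $g=\one$ and $\ell=0$. Lift the entries of $\alpha,D,\gamma$ arbitrarily. Then $\tilde X=X(\alpha,D,\gamma)+\epsilon Y$ for some $Y$. Since $\tilde X^2$ vanishes modulo $\epsilon$, we have $\tilde X^2=\epsilon(q\one+X_0(\mu))$ for some $q,\mu$. Applying both sides to $e_i$ gives \eqref{eq:cocycle}.

By Lemma~\ref{lm:frame}, we can change our lifts by multiples of $\epsilon$ to achieve $Y=0$. Then $(q\one+X_0(\mu))e_i=0$, so $q=0$ and $\ell_i(\mu)=0$ for all $i$. Hence $\mu=0$ and $\tilde X^2=0$. This means that $(\alpha,D)\in\Sigma(R)$.
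\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The standard spaces form an irreducible subset of $\Jo(m,\S^n)$. By Lemma~\ref{lm:restricted}, it suffices to show that the non-standard points of $\Jo_\one(m,\S^n)$ form a set of dimension less than $f(m,n)$. In rank $2$ this is Proposition~\ref{prop:rank2}. In higher rank and for $n\geq500\sqrt m$ it is Proposition~\ref{prop:wide}. For $n\geq4m^{3/2}$, the bound of Proposition~\ref{prop:rank3} exceeds $f(m,n)$ by at most
\[
-\frac{n^2}{30}+\frac n4+\frac32+m\binom{m-1}2\leq-\frac{m^3}{30}-\frac32m^2+m^{3/2}+m+\frac32<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
First let $\Fs$ be a nonzero vector bundle. Twisting is an automorphism of $\Coh(\PP)$, so we may assume that $\Fs(-2r)$ is $0$-regular. Take $A,W,\alpha_0$ and $T'$ from Proposition~\ref{prop:app}. As $\dim W$ is even and $h$ is any large integer, $n$ can be any large even integer. Let $T$ be a small open neighbourhood of the base point in
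\[
\GL_n\times\Ort(n)\times T'\times\Gamma\times S_1.
\]
It is smooth over $\Coh(\PP)$. By Proposition~\ref{prop:frame} and Lemma~\ref{lm:restricted}, it is smooth over $\Jo(m,\S^n)$.

It remains to recover $\Fs_t$ from $\Ls_t$. The common kernel of the coefficients of $X_0$ is $B^*$. Indeed, suppose that $X_0$ kills a constant vector with components $w\in W$ and $u\in B$. Then $\alpha_0u=0$, so $u\in\CC^h$. The $e_i^*$-coordinates then give $u=0$, and so $w\in H^0(\Es)=0$. By semicontinuity, the same holds for all $X(\alpha,D,\gamma)$ near $X_0$.

Now move $\Ls_t$ into $\Jo_\one(m,\S^n)$, and form a linear matrix $X$ from a basis of its nilpotent elements. Let $K$ be the common kernel of these elements. Then $\Es_t$ is the kernel of
\[
X\colon(K^\perp/K)\otimes\Os\to\Os(1)^n.
\]
The bundle $\Gs_t$ is dual to the kernel of $H^0(\Es_t(1))\otimes\Os(-1)\to\Es_t$, and $\Fs_t$ is the image of $H^0(\Gs_t(-3))\otimes\Os(3)\to\Gs_t$. By Lemma~\ref{lm:restricted}, this recipe depends only on the congruence class of $\Ls_t$ and the choice of basis. A change of basis is an automorphism of $\PP$.

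Next, let $\Fs$ be arbitrary. For $u\gg0$, choose an exact sequence
\[
0\to\Fs'\to\Os(-u)^c\to\Fs\to0
\]
with $\Fs'\neq0$, and view it as a point of a Quot scheme $H$. By Serre vanishing and duality, $H^1(\Fs(u))=0$ and $\Ext^j(\Fs,\Os(-u))=0$ for $j\leq2$. We shrink $H$ so that this holds at all its points.

The obstruction to extending the surjection along a deformation of $\Fs$ lies in $H^1(\Fs(u))^c$. The obstruction to extending the injection along a deformation of $\Fs'$ lies in $\Ext^1(\Fs',\Os(-u))^c=\Ext^2(\Fs,\Os(-u))^c$. So the quotient and the kernel both define smooth morphisms $H\to\Coh(\PP)$. The vanishing for $j=0,1$ shows that $\Fs$ is the cokernel of
\[
\Fs'\to\Hom(\Fs',\Os(-u))^*\otimes\Os(-u).
\]
Thus, if $T$ works for $\Fs'$, then $T\times_{\Coh(\PP)}H$ works for $\Fs$. After finitely many such steps we reach a vector bundle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
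(a) For a nonempty set $I\subseteq\{2r,\ldots,2r+u\}$, put $\Fs_I=\bigoplus_{i\in I}\Os(i)$. We have $h^0(\Fs_I(-1))\leq(u+3r)^r$. So the construction above applies to all these bundles for every even $n\geq C(u+3r)^{2r}$, where $C$ depends only on $r$. Each $\Fs_I$ is rigid. Hence there is a nonempty open subset of $\Jo(m,\S^n)$ on which the recipe returns $\Fs_I$. These $2^{u+1}-1$ open sets are disjoint, so no irreducible component meets two of them.

For (b) and (c), recall that the Hilbert scheme of subschemes of $\PP$ of codimension at least $2$ is the moduli space of their ideal sheaves; see \cite[proof of Lemma 6.13]{Kol}. In particular, it is smooth over $\Coh(\PP)$. After a base change, Theorem~\ref{thm:univ} therefore holds with this Hilbert scheme in place of $\Coh(\PP)$.

(b) At a nonspecial smooth curve of genus $g$ in $\PP$, the Hilbert scheme is smooth and dominates $M_g$. So we may take $T$ smooth and connected, with a dominant map to $M_g$. The image of $T$ is dense in a component of $\Jo(m,\S^n)$. The map to $M_g$ is constant on the fibres of $T\to\Jo(m,\S^n)$, so it descends to a rational map on this component. For $g\geq24$, the variety $M_g$ is of general type \cite{HM,EH}.

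(c) Every singularity of finite type over $\mathbb Z$ occurs, up to smooth equivalence, on the Hilbert scheme of surfaces in $\PP^4$ \cite[Main Theorem 1.1, M2d]{Vak}. This settles $m=6$. For larger $m$, it suffices to show that
\[
\Ort(n+1)\times\Jo_\one(m,\S^n)\to\Jo_\one(m+1,\S^{n+1}),\qquad(g,\Ls)\mapsto g\Diag(\Ls,\CC)g^{-1},
\]
is smooth. Let $\tilde\Ls$ be a subalgebra over $R$ whose reduction is $\Diag(\bar\Ls,\bar R)$, and put $E=\Diag(\mathbf 0_n,1)$. If $E'\in\tilde\Ls$ lifts $E$, then $3E'^2-2E'^3=E+\epsilon Y$ is an idempotent of $\tilde\Ls$. So $Y$ is block off-diagonal, and $Y=[\xi,E]$ for the skew matrix $\xi=[Y,E]$. After conjugating, we have $E\in\tilde\Ls$. Now $\tilde\Ls$ is the direct sum of the eigenspaces of $E\bullet-$ for the eigenvalues $0,\frac12,1$. These are free of ranks $m,0,1$, so $\tilde\Ls$ has the required form.
\end{proof}

\appendix

\section{From vector bundles to Lagrangian matrices}\label{sec:app}

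We keep the notation of Section~\ref{sec:frames}. For Castelnuovo--Mumford regularity we refer to \cite[Section 1.8]{Laz}.

\begin{prop}\label{prop:app}
Let $\Fs$ be a nonzero vector bundle on $\PP$ such that $\Fs(-2r)$ is $0$-regular. Then there are
\begin{itemize}
\item spaces $A,W$ of dimension at most $2r^2h^0(\Fs(-1))$, with $\dim W$ even,
\item a Lagrangian matrix $\alpha_0\colon A\to W$, and
\item a pointed scheme $T'$ with smooth morphisms to $\Sigma$ and to $\Coh(\PP)$, which send the base point to $(\alpha_0,0)$ and to $\Fs$.
\end{itemize}
For each $t\in T'$, the matrix $\alpha_t$ is Lagrangian, and $\Fs_t$ is isomorphic to the image of the evaluation map $H^0(\Gs_t(-3))\otimes\Os(3)\to\Gs_t$.
\end{prop}

We prove this in four steps.

\subsection{The base point}
Regularity and Serre duality give
\begin{equation}\label{eq:van}
H^j(\Fs^*(i))=H^j(\Sym^2\Fs^*)=0\qquad\text{for }j<r-1\text{ and }i\leq r.
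\end{equation}
The module $\bigoplus_{i\geq-1}H^0(\Fs(i))$ has a linear minimal free resolution of length at most $r-1$. It sheafifies to
\begin{equation}\label{eq:res}
\cdots\to U_3\otimes\Os(-2)\to U_2\otimes\Os(-1)\xrightarrow{d_2}U_1\otimes\Os\xrightarrow{d_1}U_0\otimes\Os(1)\to\Fs\to0,
\end{equation}
where $\dim U_j\leq r^jh^0(\Fs(-1))$. Put $\Qs=\ker d_1$ and $\Ks=\ker d_2$, and let $\Qs^\perp=\im d_1^\top$ be the annihilator of $\Qs$.

A sheaf resolved by sums of copies of $\Os(i),\Os(i-1),\ldots$, with $i\geq-1$, has no first cohomology. This gives
\begin{equation}\label{eq:h1}
H^1(\Fs(-1))=H^1(\im d_1)=H^1(\Qs)=H^1(\Qs(1))=H^1(\Qs\otimes\Qs(1))=0.
\end{equation}
Minimality gives $H^0(\Qs)=0$ and $H^0(\Qs(1))=U_2$. The sequence
\begin{equation}\label{eq:perp}
0\to\Fs^*\to U_0^*\otimes\Os(-1)\to\Qs^\perp\to0
\end{equation}
and \eqref{eq:van} give $H^0(\Qs^\perp)=H^1(\Qs^\perp)=H^1(\Qs^\perp(1))=0$ and $H^0(\Qs^\perp(1))=U_0^*$. The dual of \eqref{eq:res} provides right resolutions of $\Qs^*$ and $\Ks^*$ by sums of line bundles $\Os(i)$ with $i\leq r-2$. So by \eqref{eq:van},
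\begin{equation}\label{eq:cross}
H^j(\Fs^*\otimes\Qs^*)=H^j(\Fs^*\otimes\Ks^*)=0\qquad\text{for }j\leq2.
\end{equation}

Put $A=U_2\oplus U_0^*$, and give $W=U_1\oplus U_1^*$ the hyperbolic form. Then $\alpha_0=\Diag(d_2,d_1^\top)$ is Lagrangian, with $\Es=\Qs\oplus\Qs^\perp$. We keep the letters $d_1,d_2$ for the deformed maps, and write
\[
\alpha=\begin{pmatrix}d_2&b\\c&d_1^\top\end{pmatrix}.
\]
The equation $\alpha^\top\alpha=0$ says that $d_1b$ and $d_2^\top c$ are skew and that $d_1d_2+b^\top c=0$. Let $\Sigma'\subseteq\Sigma$ be the subscheme where $b=0$. We take for $T'$ a small open neighbourhood of the base point in $\Ort(W)\times\GL(A)\times\Sigma'$.

\subsection{The map to $\Sigma$}
We show that the action map $T'\to\Sigma$ is smooth at the base point. By the lifting criterion, we must transform an $R$-point with $b=\epsilon b'$ into one with $b=0$, using group elements that are trivial over $\bar R$. Here $d_1b'$ is skew.

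The symmetric square of \eqref{eq:res} is a resolution of $\Sym^2\Fs$. It begins with
\[
(\wedge^2U_1\oplus U_2\otimes U_0)\otimes\Os\to U_1\otimes U_0\otimes\Os(1)\to\Sym^2U_0\otimes\Os(2).
\]
The kernel of the first map is resolved by sums of $\Os(-1),\Os(-2),\ldots$, so its $H^1$ vanishes. Hence the displayed sequence is exact on global sections. This means that $b'=\xi d_1^\top+d_2\theta$ for constant matrices $\xi$ and $\theta$, with $\xi$ skew. Multiplying $\alpha$ on the left by $\left(\begin{smallmatrix}1&-\epsilon\xi\\0&1\end{smallmatrix}\right)\in\Ort(W)$ and on the right by $\left(\begin{smallmatrix}1&-\epsilon\theta\\0&1\end{smallmatrix}\right)\in\GL(A)$ makes $b=0$.

\subsection{The map to the stack of sheaves}
On $\Sigma'$ we have $d_1d_2=0$. Near the base point this complex is exact on all fibres over $\PP$, so both maps have locally free cokernels. We define the family $\Fs_t$ as $\coker d_1$, and show that it is smooth at the base point.

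Let $\Fs_R$ be a deformation of $\Fs$ whose reduction comes from an $\bar R$-point $(\bar d_1,\bar d_2,\bar c,\bar D)$ of $\Sigma'$. We lift this point to $R$. Subscripts indicate the ring of definition. Vanishing of cohomology on the closed fibre implies the same vanishing over $R$ and $\bar R$.

(1) {\em Lifting $d_1$ and $d_2$.} By \eqref{eq:h1}, we can successively lift the surjections of \eqref{eq:res} onto $\Fs$, onto $\im d_1$ and onto $\Qs$. This gives $d_1$ and $d_2$ over $R$.

(2) {\em Lifting $c$.} The condition that $d_2^\top c$ is skew says that this form descends along $d_2$ to a section $\omega\in H^0(\wedge^2\Qs^*)$. If $\bar\omega$ lifts, then so does $\bar c$, because $H^1(\Qs^\perp(1))=0$.

Consider, over $R$ or $\bar R$, the exterior square of the two-term complex $d_1^\top$:
\[
\Sym^2U_0^*\otimes\Os(-2)\to U_0^*\otimes U_1^*\otimes\Os(-1)\to\wedge^2U_1^*\otimes\Os.
\]
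Its cohomology sheaves are $\Sym^2\Fs^*$, $\Fs^*\otimes\Qs^*$ and $\wedge^2\Qs^*$. Its first two terms are acyclic. By \eqref{eq:cross}, the hypercohomology spectral sequence gives an exact sequence
\[
\wedge^2U_1^*\otimes R\to H^0(\wedge^2\Qs_R^*)\to H^3(\Sym^2\Fs_R^*)\to0,
\]
which is compatible with the corresponding sequence over $\bar R$. If $r=4$, then $H^3$ is right exact on $\PP$. If $r\geq5$, then the last term vanishes by \eqref{eq:van}. In both cases $\bar\omega$ lifts.

The image of the resulting $\alpha$ is the Lagrangian subbundle
\[
\Es_R=\{(u,\varphi)\mid u\in\Qs_R,\ \varphi|_{\Qs_R}=\omega(u,-)\}.
\]
For $r\geq5$, the form $\omega$ extends to a constant form on $U_1\otimes R$, and so $\Es_R\cong\Qs_R\oplus\Qs_R^\perp$.

(3) {\em Lifting $D$.} The condition $D\alpha=0$ says that $D\in H^0(\Sym^2\Es\otimes\Os(1))$, and it implies $D^2=0$. We first work on the closed fibre. The sequence $0\to\Es\to W\otimes\Os\to\Es^*\to0$, the inclusion $\Es^*\subseteq A^*\otimes\Os(1)$ and \eqref{eq:van} give $H^1(\Fs^*\otimes\Es(1))=0$. Tensoring \eqref{eq:perp} with $\Es(1)$ then gives
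\[
H^0(\Qs^\perp\otimes\Es(1))=0.
\]
If $r\geq5$, it follows that $\bar D$ is a section of $\Sym^2\Qs_{\bar R}\otimes\Os(1)$. Such sections lift by \eqref{eq:h1}.

If $r=4$, then \eqref{eq:res} ends with $0\to U_3\otimes\Os(-2)\to U_2\otimes\Os(-1)\to\Qs\to0$. This gives $H^1(\Qs(-1))=0$, and after tensoring with $\Qs(1)$ it gives $H^0(\Qs\otimes\Qs(1))=0$. Hence $\bar D=0$, and we take $D=0$.

\subsection{Recovering the bundle}
After shrinking $T'$, every $\alpha_t$ is Lagrangian. We may also assume that $\Fs_t(-3)$ is $0$-regular and that $H^0(\Ks_t^*(-3))=H^1(\Fs_t^*\otimes\Ks_t^*)=0$. These are open conditions, and they hold at the base point by \eqref{eq:cross} and the inclusion $\Ks^*\subseteq U_3^*\otimes\Os(2)$.

Since $b=0$ and $c(\Ks_t)\subseteq\Qs_t^\perp$, the kernel $\Gs_t^*$ of $\alpha_t$ is an extension of $\Ks_t$ by $\Fs_t^*$. This extension splits, so $\Gs_t\cong\Fs_t\oplus\Ks_t^*$. The global sections of $\Gs_t(-3)$ therefore generate exactly $\Fs_t(-3)$. This completes the proof of Proposition~\ref{prop:app}.\qed

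\end{document}
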